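\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\DD}{\Delta}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\KH}{\widehat{K}}

\begin{document}

\title[Shellable complexes and diagonal arrangements]
{Shellable complexes and diagonal arrangements: a short proof of Kim's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
   Kim showed that the intersection lattice of the diagonal arrangement of a
   shellable simplicial complex has the homotopy type of a wedge of spheres,
   and he indexed the spheres by saturated chains built from the shelling.
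   We give a short, self-contained proof of the full theorem, in which the
   chains are found by repeatedly taking joins in the lattice.
   The proof also shows that the complex left after removing the chains is
   collapsible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec-introduction}

For a subset $S$ of $[n] = \{1, \dots, n\}$, write $\overline{S} = [n] - S$, and let
$U_S$ be the \emph{diagonal subspace} of $\reals^n$ on which the coordinates
indexed by $S$ are all equal.
A simplicial complex $\DD$ on $[n]$ with $\dim \DD \le n-3$ determines the
\emph{diagonal arrangement}
$$
\mathcal{A}_\DD = \{ U_{\overline{F}} \mid F \text{ is a facet of } \DD \}.
$$
Its \emph{intersection lattice} $L_\DD$ consists of the intersections of
subfamilies of $\mathcal{A}_\DD$, ordered by reverse inclusion.

The lower intervals of $L_\DD$ control the cohomology of the complement of the
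arrangement, by Goresky and MacPherson~\cite{GoreskyMacPherson}, and the homotopy type
of its singularity link, by Ziegler and \v{Z}ivaljevi\'{c}~\cite{ZieglerZivaljevic}.
Bj\"{o}rner and Welker~\cite{BjornerWelker} determined the homotopy types of these
intervals for the $k$-equal arrangements, and Kozlov~\cite{Kozlov} treated a larger class.
Kim~\cite{Kim} found that shellability of $\DD$ accounts for the wedges of spheres
in all of these cases.
Our goal is to give a simpler proof of his theorem.

To state it, fix a shelling $F_1, \dots, F_q$ of $\DD$, which need not be pure.
Let $G_i$ be obtained from $F_i$ by deleting every vertex $x$ for which
$F_i - \{x\}$ is contained in an earlier facet.
Following Kim, call a nonempty family
$$
D = \{ (\bs_1, F_{i_1}), \dots, (\bs_p, F_{i_p}) \}
$$
a \emph{shelling-trapped decomposition} of $\bs \subseteq [n]$ if
$\bs = \bs_1 \sqcup \cdots \sqcup \bs_p$ and
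$G_{i_s} \subseteq \sigma_s \subseteq F_{i_s}$ for every $s$.
Put
$$
\delta(D) = p(2-n) + \sum_{s=1}^p |F_{i_s}| + |\bs| - 3 .
$$

\begin{theorem}[Kim~\cite{Kim}]
\label{main-theorem}
   Let $\DD$ be a shellable complex on $[n]$ with $\dim \DD \le n-3$, and let
   $\sigma$ be the intersection of its facets.
   The order complex of $L_\DD - \{\hat 0, \hat 1\}$ has the homotopy type of a wedge of
   spheres, to which each shelling-trapped decomposition $D$ of $\bs$ contributes
   $(|D|-1)!$ spheres of dimension $\delta(D)$.
   The spheres correspond to saturated chains $C_{D,w}$, where $w$ is a permutation
   of $[|D|-1]$, and the order complex becomes contractible when the facets given by
   these chains are deleted.
\end{theorem}

We prove this with ``collapsible'' in place of ``contractible''.
(The conventions of Section~\ref{sec-basic-notions} cover the trivial case $q=1$.)
The proof uses one operation.
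Given an ordered antichain in a lattice, pick an element, join it with each of its
predecessors, and keep the minimal joins as the new antichain.
Start from the atoms and repeat.
If all the sequences of picks that reach $\hat 1$ are saturated chains, then deleting
them from the order complex leaves a collapsible complex.
In $L_\DD$ the antichains can be written down explicitly, and the sequences
that reach $\hat 1$ are exactly the chains $C_{D,w}$.

The next example shows why one cannot simply shell the lattice.

\begin{example}
\label{ex-not-shellable}
   Take $n = 8$ and the shelling $123456$, $127$, $237$, $137$, $458$, $568$, $468$.
   Kim observed that $L_\DD$ is not shellable, because the open interval above
   $U_{78}$ consists of two disjoint circles \cite[Example~1.2]{Kim}.
   For our operation this interval causes no trouble: $U_{78}$ is the first atom, so
   picking it produces the empty antichain.
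   Two sequences reach $\hat 1$. They belong to the decompositions $\{([8], 137)\}$ and
   $\{([8], 468)\}$, and they give a wedge of two $2$-spheres.
\end{example}

Section~\ref{sec-basic-notions} fixes conventions.
Section~\ref{sec-earlier-results} compares our argument with earlier ones and
records the ideas that we borrow.
Theorem~\ref{main-theorem} is proved in Section~\ref{sec-proof}, using only
Section~\ref{sec-basic-notions}.
In Section~\ref{sec-link} we recover Kim's description of the singularity link.

\section{Basic notions and conventions}
\label{sec-basic-notions}

We often write $x$ for the singleton $\{x\}$.
Shellability is used in the following standard form; see
\cite[Lemma~2.3]{BjornerWachs96}.

\begin{definition}
\label{def-shelling}
   An ordering $F_1, \dots, F_q$ of the facets of a simplicial complex is a
   \emph{shelling} if, whenever $j < i$, there are $k < i$ and $x \in F_i$ with
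   $F_j \cap F_i \subseteq F_k \cap F_i = F_i - x$.
\end{definition}

For $y < z$ in a finite lattice, $\DD(y,z)$ denotes the \emph{order complex} of the open
interval $(y,z)$, that is, the complex of its chains.
We write $y \lessdot z$ if $z$ covers $y$.
A chain is \emph{saturated} if each of its elements covers the preceding one.

We distinguish the \emph{void} complex, which has no faces, from the
$(-1)$-sphere $\{\emptyset\}$.

\begin{definition}
   An \emph{elementary collapse} deletes a pair of faces $(c,d)$ such that $d$ is the
   only face properly containing $c$. Here $c$ may be empty.
   A complex is \emph{collapsible} if elementary collapses reduce it to the void complex.
\end{definition}

A nonvoid collapsible complex collapses to a point, so it is contractible.
Suppose that deleting some facets from a nonvoid complex $K$, while keeping their
proper faces, leaves a collapsible complex $\KH$. Then
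\begin{equation}
\label{eq-wedge}
   K \simeq \bigvee_{c \in K - \KH} \mathbb{S}^{\dim c},
\end{equation}
where an empty wedge is a point.
Indeed, if $\KH$ is nonvoid, then $K \simeq K/\KH$, which is this wedge.
If $\KH$ is void, then $K = \{\emptyset\} = \mathbb{S}^{-1}$.

Finally, we identify an intersection of diagonal subspaces with the partition of
$[n]$ that records which coordinates agree on it.
Then $U_S$ is the partition with block $S$ and all other blocks singletons, and $L_\DD$
is the set of all joins of the partitions $U_{\overline F}$ in the partition lattice.
For a partition $y$ we put
$$
y[S] = y \vee U_S .
$$
Thus $y[S]$ is obtained by uniting all blocks of $y$ that meet $S$.

\section{Cases and methods that were known}
\label{sec-earlier-results}

When the facets of $\DD$ are all the $(n-k)$-subsets of $[n]$, the homotopy type in
Theorem~\ref{main-theorem} is due to Bj\"{o}rner and Welker~\cite{BjornerWelker}.
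Bj\"{o}rner and Wachs~\cite{BjornerWachs96} shelled this lattice, and
Kozlov~\cite{Kozlov} shelled the lattices of a larger class.
See \cite[Section~3]{Kim} for the relation of these results to
Theorem~\ref{main-theorem}.

To our knowledge, the only earlier proof of the general case is Kim's.
He removes the last facet $F$ of $\DD$ and argues by induction.
A closure operator shows that the interval above $U_{\overline F}$ is homotopy
equivalent to the lattice of an auxiliary complex $\DD_F$, and he shows that $\DD_F$ is
shellable \cite[Lemmas~4.6 and~4.8]{Kim}.
He then constructs a bijection between the pairs $(D,w)$ that involve $F$ and the pairs
for $\DD_F$, and checks that it is compatible with the chains \cite[Lemma~4.11]{Kim}.
A second closure operator handles the rest of the lattice.

We keep one step of that proof, namely attaching a cone along a contractible
subcomplex. It is isolated in Lemma~\ref{lemma-runs}, which holds in every finite lattice.
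Our induction is over antichains in one fixed lattice, so no chain has to be carried
through a homotopy equivalence.
This removes the auxiliary complex and its shelling, both closure operators, and the
bijection. Nor do the chains have to be known beforehand, since the computation lists them.

Several other ingredients are borrowed.
The operation on antichains is the lattice version of the step that generates the
Mayer--Vietoris trees of monomial ideals, due to S\'{a}enz-de-Cabez\'{o}n~\cite{Saenz}.
It is also close to the recursive atom orderings of Bj\"{o}rner and
Wachs~\cite{BjornerWachs83}, and to Tancer's shelling criteria for the part of a poset
above a set of atoms~\cite{Tancer}.
Those two methods produce shellings, whereas we look only at the elements above an atom
that also lie above an earlier atom.
The sets $R_i$ below are the restriction sets of the shelling \cite{BjornerWachs96},
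used as in the theory of linear quotients of Herzog and Takayama~\cite{HerzogTakayama}.
Lemma~\ref{lemma-merges} is the familiar elimination of simplicial vertices from a
chordal graph (compare Stanley~\cite{Stanley}).
For a complete graph it gives the usual falling chains of the partition lattice
\cite[Example~2.9]{Bjorner80}.

\section{Proof of the main theorem}
\label{sec-proof}

Like Kim, we prove a statement about lower intervals that contains
Theorem~\ref{main-theorem}. Apart from collapsibility, it is \cite[Theorem~4.1]{Kim}.

\begin{theorem}
\label{interval-theorem}
   Let $F_1, \dots, F_q$ be a shelling of a complex $\DD$ on $[n]$ with
   $\dim \DD \le n-3$, and let $U_{\bs} \in L_\DD - \{\hat 0\}$.
   There are distinct saturated chains $C_{D,w}$ from $\hat 0$ to $U_{\bs}$, one for each
   shelling-trapped decomposition $D$ of $\bs$ and each permutation $w$ of $[|D|-1]$,
   such that
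   \begin{enumerate}
      \item $C_{D,w} - \{\hat 0, U_{\bs}\}$ is a facet of $\DD(\hat 0, U_{\bs})$ of
      dimension $\delta(D)$;
      \item deleting all these facets leaves a collapsible complex.
   \end{enumerate}
   Hence $\DD(\hat 0, U_{\bs})$ has the homotopy type of a wedge with $(|D|-1)!$ spheres
   of dimension $\delta(D)$ for each $D$.
\end{theorem}

The proof takes three lemmas. The first contains the topology, and the other two
compute joins of partitions.

\subsection{Runs in a finite lattice}

Let $A$ be an antichain in a finite lattice $L$.
Let $K(A)$ be the complex of chains $c$ in $L - \{\hat 1\}$ such that the least element of
$c \cup \hat 1$ lies weakly above some element of $A$.
Thus $K(\emptyset)$ is void, $K(\hat 1) = \{\emptyset\}$, and
$K(A) = \DD(\hat 0, \hat 1)$ when $A$ is the set of atoms.

Given a linear order on $A$ and an element $a \in A$, define the antichain
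$$
A/a = \text{the set of minimal elements of }
\{ a \vee b \mid b \text{ precedes } a \text{ in } A \}.
$$
Choose a linear order on each $A/a$, then on each $(A/a)/a'$, and so on.
This stops, because the elements of $A/a$ lie strictly above $a$.
With these choices made, a \emph{run} of $A$ is a chain $a_1 < \cdots < a_r = \hat 1$ with
$$
a_1 \in A, \qquad a_2 \in A/a_1, \qquad a_3 \in (A/a_1)/a_2, \qquad \dots
$$
We call $\{a_1, \dots, a_{r-1}\}$ a \emph{run face} of $A$.

\begin{lemma}
\label{lemma-runs}
   If every run of $A$ is saturated, then the run faces are facets of $K(A)$, and
   the complex $\KH(A)$ obtained by deleting them is collapsible.
\end{lemma}

\begin{proof}
   Since $A$ is an antichain, a saturated chain from an element of $A$ to $\hat 1$
   gives a facet of $K(A)$.
   For collapsibility we use induction on the number of faces of $K(A)$.
   If $A$ is $\emptyset$ or $\{\hat 1\}$, then $\KH(A)$ is void.
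   Otherwise, let $a \ne \hat 1$ be the last element of $A$. Then
   $$
   K(A) = K(A - a) \cup K(a), \qquad K(A-a) \cap K(a) = K(A/a),
   $$
   and a run of $A$ is either a run of $A - a$, or $a$ followed by a run of $A/a$.
   Neither $K(A-a)$ nor $K(A/a)$ has the vertex $a$, so $X = \KH(A-a)$ and
   $Z = \KH(A/a)$ are collapsible by induction.
   Let $Y = \{ c \mid c \cup a \in \KH(A) \}$ be the star of $a$ in $\KH(A)$.
   We claim that
   $$
   \KH(A) = X \cup Y, \qquad X \cap Y = Z .
   $$
   Both $X$ and $Y$ lie in $\KH(A)$.
   A face of $\KH(A)$ outside $X$ is outside $K(A-a)$.
   So it lies in $K(a)$ and is not a run face of $A/a$, and therefore it lies in $Y$.
   Next, $X \cap Y \subseteq K(A/a)$.
   A face $c$ of $K(A/a)$ is not a facet of $K(A)$, since $a$ can be added to it;
   hence $c \in X$. It lies in $Y$ exactly when it is not a run face of $A/a$.
   This proves the claim.

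   Now delete the pairs $(c, c \cup a)$ with $a \notin c \in Y - Z$, in order of
   decreasing size. These are elementary collapses, because no such $c$ lies in $X$.
   What remains is $X \cup \{ c \cup a \mid c \in Z \}$.
   Then delete the pairs $(c \cup a, d \cup a)$, as $(c,d)$ goes through a collapsing
   sequence of $Z$. This leaves $X$, which is collapsible.
\end{proof}

\subsection{The antichains $A_M$}

From now on $L = [\hat 0, U_{\bs}]$, viewed as a lattice of partitions of $\bs$, so that
$\hat 1 = U_{\bs}$.
Put $E_i = \overline{F}_i$.
These sets have at least two elements, and none contains another.
Only the indices $i$ with $E_i \subseteq \bs$ play a role in $L$ or in the
decompositions of $\bs$, and \emph{we consider only these indices}.
Put
$$
R_i = (F_i - G_i) \cap \bs
    = \{ x \in \bs \mid E_k - E_i = \{x\} \text{ for some } k < i \};
$$
note that such an $E_k$ automatically lies in $\bs$.
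The condition $G_i \subseteq \tau \subseteq F_i$ on a set $\bar\tau \subseteq \bs$ becomes
\begin{equation}
\label{eq-trapped}
   E_i \subseteq \bar\tau \subseteq E_i \cup R_i .
\end{equation}
The vertex $x$ in Definition~\ref{def-shelling} lies in both $E_j$ and $R_i$, so
\begin{equation}
\label{eq-shelling}
   E_j \cap R_i \ne \emptyset \qquad \text{for } j < i .
\end{equation}
Also, if $E_k - E_i = \{x\}$, then $E_k$ meets $E_i$ because $|E_k| \ge 2$, and so
\begin{equation}
\label{eq-join}
   U_{E_i} \vee U_{E_k} = U_{E_i \cup x} .
\end{equation}

A \emph{packing} is a set $M$ of indices such that the sets $E_i$, $i \in M$, are pairwise
disjoint. Let $y_M \in L$ be the partition with these sets as its nonsingleton blocks.
Let $A_M$ be the set of partitions of the following two kinds:
\begin{itemize}
   \item the \emph{merges} $y_M[E_i \cup x]$, where $i \in M$ and $x \in R_i$;
   \item the \emph{extensions} $y_{M \cup j}$, where $M \cup j$ is a packing and $j$ is
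   smaller than every element of $M$.
\end{itemize}
Each of them covers $y_M$ in $L$.
Indeed, a merge lies in $L$ by \eqref{eq-join}, and it unites just two blocks of $y_M$.
An element of $L$ strictly between $y_M$ and $y_{M \cup j}$ would have a nonsingleton block
properly inside $E_j$, and that block would contain some $E_k$, which is impossible.
In particular, $A_M$ is an antichain.

Order $A_M$ by listing the merges first, in an order fixed in Section~\ref{sec-chain},
and then the extensions by increasing $j$.
Thus $A_\emptyset$ is the set of atoms of $L$ in the shelling order.

\begin{lemma}
\label{lemma-extensions}
   If $N = M \cup j$ and $y_N$ is an extension in $A_M$, then $A_M / y_N = A_N$.
\end{lemma}

\begin{proof}
   The joins of $y_N$ with its predecessors in $A_M$ are
   \begin{enumerate}
      \item[(a)] $y_N[E_i \cup x]$, where $i \in M$ and $x \in R_i$;
      \item[(b)] $y_N[E_k]$, where $k < j$ and $M \cup k$ is a packing.
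   \end{enumerate}
   As $A_N$ is an antichain, it suffices to show that each of these lies weakly above an
   element of $A_N$, and that every element of $A_N$ occurs among them.

   The joins (a) are merges in $A_N$.
   A join (b) with $E_k \cap E_j = \emptyset$ is an extension in $A_N$.
   If instead $E_k$ meets $E_j$, take $x \in E_k \cap R_j$ by \eqref{eq-shelling}; then
   $y_N[E_k] \ge y_N[E_j \cup x] \in A_N$.

   The only elements of $A_N$ not yet found among (a) and (b) are the merges
   $z = y_N[E_j \cup x]$ with $x \in R_j$.
   If $x \in E_i$ for some $i \in M$, take $x' \in E_j \cap R_i$ by \eqref{eq-shelling};
   then $z = y_N[E_i \cup x']$ is of type (a).
   If not, take $k < j$ with $E_k - E_j = \{x\}$.
   Then $M \cup k$ is a packing, and $z = y_N[E_k]$ by \eqref{eq-join}, so $z$ is of
   type (b).
\end{proof}

\subsection{Finding the chains $C_{D,w}$}
\label{sec-chain}

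It remains to follow a run once it picks a merge.
Let $M = \{ i_1 < \cdots < i_p \}$ be a nonempty packing.
List the blocks of $y_M$ as $B_1, \dots, B_m$, with $B_s = E_{i_s}$ for $s \le p$,
followed by the singletons in increasing order.
Write $s \to t$ if $s < t$ and $y_M[B_s \cup B_t]$ is a merge.
By \eqref{eq-shelling}, any two of the first $p$ blocks can be merged. Hence, for $s < t$,
\begin{equation}
\label{eq-arrow}
   s \to t \quad \Longleftrightarrow \quad
   t \le p, \ \text{ or } \ s \le p < t \text{ and } B_t \subseteq R_{i_s}.
\end{equation}
Order the merges by increasing $t$, breaking ties by increasing $s$.

A \emph{pointer function} for $M$ is a function $f$ on $\{2, \dots, m\}$ with
$f(t) \to t$ for all $t$. It defines a chain
\begin{equation}
\label{eq-tail}
   y_M = z_m \lessdot z_{m-1} \lessdot \cdots \lessdot z_1 = \hat 1,
   \qquad z_{t-1} = z_t[B_{f(t)} \cup B_t] .
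\end{equation}
Each step is a join with a merge, so the chain lies in $L$.
It is saturated because $z_t$ has exactly $t$ blocks, one containing each of
$B_1, \dots, B_t$.

\begin{lemma}
\label{lemma-merges}
   For suitable orders on the later antichains, the runs of $A_M$ that begin with a
   merge are exactly the chains $z_{m-1} \lessdot \cdots \lessdot z_1$ given by the
   pointer functions for $M$. \textup{(}Here $m \ge 2$.\textup{)}
\end{lemma}

\begin{proof}
   Let $z \ge y_M$ be an element of $L$ with $t \ge 2$ blocks, one containing each of
   $B_1, \dots, B_t$. Put
   $$
   A(z) = \{ z[B_r \cup B_s] \mid r \to s, \ s \le t \},
   $$
   ordered by $s$ and then by $r$. These are distinct covers of $z$ in $L$, and
   $A(y_M)$ is the initial segment of $A_M$ formed by the merges.
   Consider $a = z[B_r \cup B_s] \in A(z)$.

   If $s < t$, the block of $z$ containing $B_t$ is also a block of $a$ and of all
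   its predecessors. It remains a block of every join of these, so no run of $A(z)$
   begins with $a$.

   If $s = t$, then $a$ has $t-1$ blocks, one containing each of $B_1, \dots, B_{t-1}$.
   For $t = 2$ this means $a = \hat 1$. For $t > 2$ we have $A(z)/a = A(a)$.
   Indeed, the joins of $a$ with the predecessors that do not involve $B_t$ are exactly
   the elements of $A(a)$.
   Any other predecessor is $z[B_{r'} \cup B_t]$ with $r' < r \le p$.
   Its join with $a$ is $a[B_{r'} \cup B_r]$, which is again in $A(a)$, since $r' \to r$
   by \eqref{eq-arrow}.
   Applying this for $t = m, m-1, \dots, 2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interval-theorem}]
   By Lemma~\ref{lemma-extensions}, a run of $A_\emptyset$ begins with $p \ge 1$ extensions
   \begin{equation}
   \label{eq-head}
      y_{\{i_p\}} \lessdot y_{\{i_{p-1}, i_p\}} \lessdot \cdots \lessdot y_M,
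      \qquad M = \{ i_1 < \cdots < i_p \},
   \end{equation}
   and then either ends (if $m = 1$) or picks a merge in $A_M$.
   So by Lemma~\ref{lemma-merges} there is exactly one run for each nonempty packing $M$ and
   pointer function $f$, namely \eqref{eq-head} followed by \eqref{eq-tail}.
   All runs are saturated, so Lemma~\ref{lemma-runs} applies to
   $K(A_\emptyset) = \DD(\hat 0, U_{\bs})$.

   By \eqref{eq-arrow}, a pointer function consists of two independent parts.
   Its values at $t > p$ assign each $x \in \bs$ outside $E_{i_1}, \dots, E_{i_p}$ to an
   index $s$ with $x \in R_{i_s}$.
   Let $\bs_s$ consist of $E_{i_s}$ and the elements assigned to $s$.
   By \eqref{eq-trapped}, a packing with such an assignment is the same thing as a
   shelling-trapped decomposition $D = \{ (\bs_s, F_{i_s}) \mid s \le p \}$ of $\bs$.
   The values at $t = 2, \dots, p$ are arbitrary choices $f(t) \in [t-1]$.
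   There are $(p-1)!$ of these, and we index them by the permutations $w$ of $[p-1]$
   through the inversion code
   $$
   f(t) = |\{ r \le t-1 \mid w(r) \ge w(t-1) \}| .
   $$
   Define $C_{D,w}$ to be $\hat 0$ followed by the corresponding run.

   This run has $p + m - 1$ elements, where
   $m = p + |\bs| - \sum_s (n - |F_{i_s}|)$.
   Its run face therefore has dimension $p + m - 3 = \delta(D)$.
   This proves (1) and (2), and \eqref{eq-wedge} gives the wedge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
   Here $\bs = E_1 \cup \cdots \cup E_q$.
   For $i \ge 2$, Definition~\ref{def-shelling} gives $k < i$ with $|E_k - E_i| = 1$, so
   $E_i$ meets an earlier set. Hence $U_{\bs}$ is the top element of $L_\DD$, and
   Theorem~\ref{interval-theorem} applies.
\end{proof}

The chains have the form prescribed in \cite[Section~4.1]{Kim}.
They create the blocks $E_{i_p}, \dots, E_{i_1}$, enlarge them one element at a time to
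$\bs_p, \dots, \bs_1$, and then unite these along a falling chain of the partition
lattice of $[p]$.

\begin{example}
   Take $n = 5$ and the shelling $123$, $234$, $35$, $45$, as in
   \cite[Example~4.13]{Kim}, with $\bs = [5]$.
   Writing only nonsingleton blocks, the first pick gives the following antichains.
   $$
   \begin{array}{c|c|c|l}
      i & E_i & R_i & A_{\{i\}} \\ \hline
      1 & 45  & \emptyset & \emptyset \\
      2 & 15  & 4  & 145 \\
      3 & 124 & 5  & 1245 \\
      4 & 123 & 45 & 1234, \ 1235, \ 123/45
   \end{array}
   $$
   Picking the first element of any of these lists gives the empty antichain.
   The runs are $123 \lessdot 1235 \lessdot 12345$ and
   $123 \lessdot 123/45 \lessdot 12345$.
   They correspond to $\{(12345, F_4)\}$ and $\{(45, F_1), (123, F_4)\}$, and
   $\DD(\hat 0, \hat 1)$ is homotopy equivalent to a wedge of two circles.
\end{example}

\section{The singularity link of $\mathcal{A}_\DD$}
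\label{sec-link}

The \emph{singularity link} $\mathcal{V}^\circ$ is the intersection of the unit sphere of
$\reals^n$ with the union of the subspaces in $\mathcal{A}_\DD$.
We finish by deriving \cite[Corollary~5.2]{Kim}, along the lines sketched there.
We use the formula of Ziegler and \v{Z}ivaljevi\'{c}~\cite{ZieglerZivaljevic},
\begin{equation}
\label{eq-ZZ}
   \mathcal{V}^\circ \simeq \bigvee_{H \in L_\DD - \{\hat 0\}}
   \DD(\hat 0, H) * \mathbb{S}^{\dim H - 1}.
\end{equation}
We also use Walker's result~\cite{Walker} that the proper part of a product of $r$ finite
bounded posets, each with $\hat 0 \ne \hat 1$, is homeomorphic to the join of their proper
parts and $\mathbb{S}^{r-2}$.

\begin{corollary}[Kim]
   If $\DD$ is shellable, then $\mathcal{V}^\circ$ has the homotopy type of a wedge of
   spheres. Each shelling-trapped decomposition $\{ (\bs_s, F_{i_s}) \mid s \le p \}$ of a
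   subset of $[n]$ contributes $p!$ spheres of dimension
   $n + p(2-n) + \sum_s |F_{i_s}| - 2$.
\end{corollary}

\begin{proof}
   If $H$ has nonsingleton blocks $V_1, \dots, V_r$, then $[\hat 0, H]$ is the product of
   the intervals $[\hat 0, U_{V_k}]$, and $\dim H = n + r - \sum_k |V_k|$.
   By Theorem~\ref{interval-theorem}, each choice of shelling-trapped decompositions
   $D_k$ of the sets $V_k$ contributes $\prod_k (|D_k| - 1)!$ spheres to \eqref{eq-ZZ},
   of dimension
   $$
   \sum_k \delta(D_k) + 2r - 2 + \dim H .
   $$
   This is the stated dimension for $D = D_1 \cup \cdots \cup D_r$.

   Conversely, every set partition of a shelling-trapped decomposition $D$ arises in this
   way exactly once. Indeed, each part $D_k$ is a shelling-trapped decomposition of some
   set $V_k$. The relations \eqref{eq-trapped}--\eqref{eq-join} hold with any subset of
   $[n]$ in the role of $\bs$, and for $V_k$ they show that $U_{V_k}$ is a join of atoms.
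   Finally, the sum of $\prod_k (|D_k| - 1)!$ over all set partitions of $D$ is $p!$,
   as it counts the permutations of $D$ by their cycles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bjorner80}
A.~Bj\"{o}rner,
\emph{Shellable and Cohen--Macaulay partially ordered sets},
Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{BjornerWachs83}
A.~Bj\"{o}rner and M.~L. Wachs,
\emph{On lexicographically shellable posets},
Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BjornerWachs96}
A.~Bj\"{o}rner and M.~L. Wachs,
\emph{Shellable nonpure complexes and posets. I},
Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{BjornerWelker}
A.~Bj\"{o}rner and V.~Welker,
\emph{The homology of ``$k$-equal'' manifolds and related partition lattices},
Adv. Math. \textbf{110} (1995), 277--313.

\bibitem{GoreskyMacPherson}
M.~Goresky and R.~MacPherson,
\emph{Stratified Morse Theory},
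Springer-Verlag, Berlin, 1988.

\bibitem{HerzogTakayama}
J.~Herzog and Y.~Takayama,
\emph{Resolutions by mapping cones},
Homology Homotopy Appl. \textbf{4} (2002), 277--294.

\bibitem{Kim}
S.~Kim,
\emph{Shellable complexes and topology of diagonal arrangements},
Discrete Comput. Geom. \textbf{40} (2008), 190--213.
Statement numbers refer to arXiv:math/0610941.

\bibitem{Kozlov}
D.~N. Kozlov,
\emph{A class of hypergraph arrangements with shellable intersection lattice},
J. Combin. Theory Ser. A \textbf{86} (1999), 169--176.

\bibitem{Saenz}
E.~S\'{a}enz-de-Cabez\'{o}n,
\emph{Multigraded Betti numbers without computing minimal free resolutions},
Appl. Algebra Engrg. Comm. Comput. \textbf{20} (2009), 481--495.

\bibitem{Stanley}
R.~P. Stanley,
\emph{Supersolvable lattices},
Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem{Tancer}
M.~Tancer,
\emph{Shellability of the higher pinched Veronese posets},
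arXiv:1305.3159.

\bibitem{Walker}
J.~W. Walker,
\emph{Canonical homeomorphisms of posets},
European J. Combin. \textbf{9} (1988), 97--107.

\bibitem{ZieglerZivaljevic}
G.~M. Ziegler and R.~T. \v{Z}ivaljevi\'{c},
\emph{Homotopy types of subspace arrangements via diagrams of spaces},
Math. Ann. \textbf{295} (1993), 527--548.

\end{thebibliography}

\end{document}
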